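\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Long-range Ising models in decaying fields:\\[2pt] uniqueness, coexistence and the critical field strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.7cm
\begin{quote}{\small
\textbf{Abstract.} We study the Ising ferromagnet on $\Z$ with couplings $|x-y|^{-2+\alpha}$, $\alpha\in[0,1)$, in the field $h_x=h_*(1+|x|)^{-\gamma}$, $h_*\ne0$. For $\gamma<1-\alpha$ we prove that the Gibbs measure is unique at every temperature, which settles a conjecture of Bissacot, Endo, van Enter, Kimura and Ruszel. For $\gamma>1-\alpha$ we prove that phases coexist at exactly the same temperatures as in zero field. For $\gamma=1-\alpha$ we find, at every temperature below the critical one, the value $h_c$ of $|h_*|$ which separates coexistence from uniqueness. In terms of the spontaneous magnetization $m$, it is $2^\alpha m/(1-\alpha)$ for $\alpha>0$ and $m-1/(\beta m)$ for $\alpha=0$. The case $|h_*|=h_c$ is left open. The uniqueness argument also applies on $\Z^d$, to both short-range and long-range models.}
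\end{quote}

\section{Introduction}

The Ising chain with couplings $J_{xy}=|x-y|^{-2+\alpha}$ orders at low temperature. This was proved by Dyson \cite{Dys} for $\alpha\in(0,1)$ and by Fr\"ohlich and Spencer \cite{FrSp} for $\alpha=0$. A uniform field destroys the transition, whereas a summable field does not affect it. Between these two extremes lie the fields
\begin{equation}\label{field}
h_x=h_*(1+|x|)^{-\gamma},\qquad \gamma>0 .
\end{equation}
They leave the pressure unchanged, but they may change the number of Gibbs measures.

Bissacot, Endo, van Enter, Kimura and Ruszel \cite{BEEKR} studied these fields with the contours of \cite{CFMP}. They obtained a phase transition at low temperature when $\gamma>\max\{1-\alpha,1-\alpha^*\}$, where $\alpha^*\approx0.2714$, and also when $\alpha<\alpha^*$, $\gamma=1-\alpha$ and $h_*$ is small. They conjectured low-temperature uniqueness for $\gamma<1-\alpha$. Affonso, Bissacot, Corsini and Welsch \cite{ABCW} later removed the restriction involving $\alpha^*$, again at low temperature, and listed uniqueness as an open problem.

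In dimension $d\ge2$, low-temperature coexistence for long-range models in decaying fields is due to Affonso, Bissacot, Endo and Handa \cite{ABEH}. Uniqueness was known for the nearest-neighbor model with $\gamma<1$ \cite{BCCP,CV}. The case of $\gamma=1$ and large $h_*$ is mentioned as open in \cite{BEEKR}.

Our purpose is to find the phase diagram of the chain at all temperatures. The answer can be guessed by inserting a droplet $[-L,L]$ of the favored phase into the other one. Let $m$ be the spontaneous magnetization. For $\alpha>0$ the droplet costs $2m^2(2L)^\alpha/(\alpha(1-\alpha))$, and when $\gamma=1-\alpha$ it gains $2m|h_*|L^\alpha/\alpha$ from the field. For $\alpha=0$ the cost is $2m^2\log L$ and the gain is $2m|h_*|\log L$, and the choice of the two endpoints adds $2\beta^{-1}\log L$ to the gain. We prove that these balances give the true thresholds.

We work with the random-cluster representation instead of contours. Uniqueness comes from a linear inequality, similar in form to the Simon--Lieb inequality, for the probability of being connected to a minus boundary. Coexistence comes from an estimate at a single scale, which is passed inwards from infinity.

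Section \ref{notation} fixes the notation and Section \ref{results} states the results. Section \ref{clusters} contains the random-cluster estimates, from which the theorems are deduced in Section \ref{proofs}. Section \ref{conc} discusses what remains open.

\section{Notation}\label{notation}

Let $\alpha\in[0,1)$ and $J_{xy}=|x-y|^{-2+\alpha}$ for all $x\neq y$ in $\Z$. For a finite set $\Lambda$, a field $h=(h_x)$ and a boundary condition $\eta\in[-1,1]^\Z$, put
\begin{equation}
H^\eta_{\Lambda,h}(\sigma)=-\frac12\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y-\frac12\sum_{x\in\Lambda}\Big(h_x+\sum_{y\notin\Lambda}J_{xy}\eta_y\Big)\sigma_x,\qquad\sigma\in\{-1,1\}^\Lambda .
\end{equation}
Thus a disagreeing pair costs $J_{xy}$ and a minus spin costs $h_x$, as in \cite{BEEKR}. Let $\mu^\eta_{\Lambda,h}$ be the probability measure proportional to $e^{-\beta H^\eta_{\Lambda,h}}$. The choice $\eta=0$ is the free boundary condition.

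We write $\G(h,\beta)$ for the set of Gibbs measures, and $\mu^\pm_h$ for the plus and minus states. These two states are extremal, and $|\G(h,\beta)|=1$ if and only if $\mu_h^+(\sigma_x)=\mu_h^-(\sigma_x)$ for all $x$. A summable change of $h$ does not affect uniqueness \cite{Geo}.

Set $m=m(\beta)=\mu_0^+(\sigma_0)$ and $\beta_c=\inf\{\beta:m(\beta)>0\}$. We use three known facts about the zero-field model:
\begin{itemize}
\item $m$ is continuous on $(\beta_c,\infty)$ \cite[Corollary 1]{Rao};
\item if $\alpha>0$, then $m(\beta_c)=0$ \cite{ADS};
\item if $\alpha=0$ and $m>0$, then $\beta m^2\ge1$ \cite{ACCN}.
\end{itemize}

We abbreviate $J(U,V)=\sum_{x\in U,y\in V}J_{xy}$, $h(U)=\sum_{x\in U}h_x$ and $M_U=\sum_{x\in U}\sigma_x$. Intervals are intervals of $\Z$. For an interval $I$, the quantity $J(I,I^c)$ is $O(|I|^\alpha)$ if $\alpha>0$ and $O(\log|I|)$ if $\alpha=0$. The positive constants $c,C$ may change from line to line.

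\section{Main Results}\label{results}

When $m>0$, define
\begin{equation}
h_c=\begin{cases}c_\alpha m,\quad\text{where }c_\alpha=\dfrac{2^\alpha}{1-\alpha},&\text{if }\alpha\in(0,1),\\[8pt] m-\dfrac1{\beta m}&\text{if }\alpha=0.\end{cases}
\end{equation}
By the facts above, $h_c\ge0$, and $h_c>0$ for $\beta>\beta_c$.

\begin{theorem}\label{thm1}
Let $\alpha\in[0,1)$ and $\beta>0$, and let $h\ge0$ tend to zero at infinity. If $m=0$, or if $m>0$ and $\liminf_{|x|\to\infty}|x|^{1-\alpha}h_x>h_c$, then $|\G(h,\beta)|=1$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha\in[0,1)$ and $\beta>\beta_c$. If $h$ is a real field with $\limsup_{|x|\to\infty}|x|^{1-\alpha}|h_x|<h_c$, then $|\G(h,\beta)|>1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $h$ be given by \eqref{field} with $h_*\ne0$. If $m=0$, the Gibbs measure is unique. If $m>0$, then
\begin{itemize}
\item it is unique when $\gamma<1-\alpha$, and when $\gamma=1-\alpha$ and $|h_*|>h_c$;
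\item it is not unique when $\gamma>1-\alpha$, and when $\gamma=1-\alpha$, $\beta>\beta_c$ and $|h_*|<h_c$.
\end{itemize}
\end{corollary}

Up to a global spin flip, the theorems cover every case of the corollary except $\beta=\beta_c$, $m>0$, $\gamma>1-\alpha$. In that case $\alpha=0$, so the field is summable.

\smallskip
\noindent{\bf Remark:} For $\alpha=0$, the recent preprint \cite{Bha} shows that $\beta_cm(\beta_c)^2=1$, that is, $h_c=0$ at $\beta_c$. Given this, the condition $\beta>\beta_c$ in the corollary excludes nothing. Our proofs do not rely on that result.

\smallskip
In any dimension, the proof of Theorem \ref{thm1} gives the following.

\begin{theorem}\label{thm3}
Consider an Ising model on $\Z^d$ with $0\le J_{xy}\le|x-y|^{-d-s}$, where $s>0$ and $s\ne1$, and put $\bar s=\min\{s,1\}$. There is $h_0=h_0(d,s)<\infty$ such that, if $h\ge0$ and $\liminf_{|x|\to\infty}|x|^{\bar s}h_x>h_0$, then the Gibbs measure is unique for every $\beta>0$.
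\end{theorem}

In particular, the field \eqref{field} with $h_*\neq0$ gives uniqueness whenever $\gamma<\min\{s,1\}$; for $s=1$, apply the theorem with a slightly smaller $s$. Hence the exponents in \cite{ABEH} are sharp. The theorem also covers the nearest-neighbor model with $\gamma=1$ and $h_*$ large.

\section{Clusters and pieces}\label{clusters}

We use the Edwards--Sokal coupling \cite{ES,Gri}: given the spins, each edge $\{x,y\}$ with $\sigma_x=\sigma_y$ is open with probability $1-e^{-\beta J_{xy}}$, independently, and all other edges are closed. In zero field and with free boundary condition on $\Lambda$, the open edges have the random-cluster law $\phi_{\Lambda,\beta}$, and the clusters carry independent fair signs. Random-cluster laws satisfy the FKG inequality and increase with the couplings. Given the edges not contained in a set $I$, the edges inside $I$ dominate $\phi_{I,\beta}$.

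\subsection*{Three classical estimates}
The first is Lebowitz's inequality \cite{Leb}. Let $G^+$ and $G^0$ be the two-point functions of $\mu^+_{\Lambda,0}$ and $\mu^0_{\Lambda,0}$. Then
\begin{equation}\label{leb}
G^+(y,z)-G^0(y,z)\ge\big|G^+(x,y)G^0(x,z)-G^0(x,y)G^+(x,z)\big| .
\end{equation}

The second holds for any ferromagnetic pair interaction and any $h\ge0$:
\begin{equation}\label{em}
\mu^+_{\Lambda,h}(\sigma_x)+\mu^-_{\Lambda,h}(\sigma_x)\le2\mu^0_{\Lambda,h}(\sigma_x).
\end{equation}
It follows from the method of Ellis and Monroe \cite{EM}. Take independent copies $\sigma^1,\dots,\sigma^4$ with boundary conditions $+,0,0,-$, and make the orthogonal change of variables
\[
\begin{aligned}
2t^1&=\sigma^1+\sigma^2+\sigma^3+\sigma^4,&\qquad 2t^2&=\sigma^1+\sigma^2-\sigma^3-\sigma^4,\\
2t^3&=\sigma^1-\sigma^2+\sigma^3-\sigma^4,& 2t^4&=-\sigma^1+\sigma^2+\sigma^3-\sigma^4 .
\end{aligned}
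\]
The new variables have ferromagnetic couplings and the nonnegative fields $2h_x$, $J(x,\Lambda^c)$, $J(x,\Lambda^c)$ and $0$. Every monomial in them has nonnegative mean under the uniform measure \cite{EM}. Expanding the exponential shows that $t^4_x$ has nonnegative expectation, which is \eqref{em}.

The third is a large deviation bound.

\begin{lemma}\label{ld}
For $\eps>0$ there is $c>0$ such that, for all sufficiently long intervals $B$, all $\Lambda\supset B$ and all $\eta$,
\[
\mu^\eta_{\Lambda,0}\big(|M_B|\ge(m+\eps)|B|\big)\le e^{-c|B|}.
\]
The same holds in a field with $\sum_{x\in B}|h_x|=o(|B|)$. Under $\phi_{\Lambda,\beta}$, the probability that some $q$ clusters together contain $(m+\eps)|B|$ or more sites of $B$ is at most $2^{q+1}e^{-c|B|}$.
\end{lemma}

\begin{proof}
By conditioning we may take $\Lambda=B$. For $t>0$, the quantity $|B|^{-1}\log\mu^\eta_{B,0}(e^{\pm tM_B})$ converges, uniformly in $\eta$, to an increment of the pressure, which is $mt+o(t)$ as $t\downarrow0$. Chebyshev's inequality gives the first claim. The field changes probabilities by a factor $e^{o(|B|)}$. Finally, with conditional probability at least $2^{-q-1}$ the $q$ clusters are all plus and the other spins of $B$ have a nonnegative sum.
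\end{proof}

\subsection*{The boundary cluster}
Let $h\ge0$. Up to and including Lemma \ref{crit}, the arguments apply equally to the models of Theorem \ref{thm3}.

Let $\PP$ be the Edwards--Sokal coupling of $\mu^-_{\Lambda,h}$. Let $A$ be the set of sites joined to $\Lambda^c$ by open paths, with $\Lambda^c$ included. A set $\omega$ of open edges has probability proportional to
\begin{equation}\label{weights}
\prod_{e\in\omega}(e^{\beta J_e}-1)\prod_{\text{clusters }\Gamma\subset\Lambda\setminus A}(1+e^{\beta h(\Gamma)}).
\end{equation}
Once the coins attached to the edges are fixed, $A$ is a decreasing function of $\sigma$. By the FKG inequality, $A$ is therefore stochastically smaller than it is in zero field. Put $\theta_\Lambda(x)=\PP(x\in A)$, and fix a sequence $\Lambda\uparrow\Z^d$ along which $\theta_\Lambda$ converges pointwise to some $\theta$. For finite $S$ define
\[
W(S)=\sum_{y\notin S}J(S,y)\,\theta(y).
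\]

\begin{definition}
For $S\subset\Lambda$, let $A_S\subset A$ be the set of sites joined to $\Lambda^c$ by open paths avoiding $S$. The \emph{pieces} are the clusters formed by the open edges inside $\Lambda\setminus A_S$. A piece $\Gamma$ is \emph{attached} if an open edge joins it to $A_S$. We put $\xi(\Gamma)=J(\Gamma\cap S,A_S)$.
\end{definition}

Let $\mathcal F_S$ be generated by $A_S$ and the edges inside $\Lambda\setminus A_S$. Given $\mathcal F_S$, the edges from $A_S$ to $\Lambda\setminus(A_S\cup S)$ are closed, and those from $A_S$ to $S$ are unconstrained. By \eqref{weights}, a piece has weight $e^{\beta\xi(\Gamma)}-1$ if it is attached and $1+e^{\beta h(\Gamma)}$ if it is not. So the pieces are attached independently, with probabilities
\begin{equation}\label{pi}
\pi(\Gamma)=\frac{e^{\beta\xi(\Gamma)}-1}{e^{\beta\xi(\Gamma)}+e^{\beta h(\Gamma)}}\le1-e^{-\beta\xi(\Gamma)}\le\beta\xi(\Gamma).
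\end{equation}
We also have
\begin{equation}\label{three}
\sum_{x\in S}h_x\theta_\Lambda(x)\le\E\sum_\Gamma\pi(\Gamma)h(\Gamma),\qquad\sum_\Gamma\xi(\Gamma)=J(S,A_S),\qquad\limsup_\Lambda\E J(S,A_S)\le W(S).
\end{equation}

\begin{proposition}\label{basic}
Every piece satisfies
\begin{equation}\label{key}
\log(1-\pi(\Gamma))\ge\beta\pi(\Gamma)h(\Gamma)-\beta\xi(\Gamma).
\end{equation}
Consequently $\sum_{x\in S}h_x\theta(x)\le W(S)$ for every finite $S$.
\end{proposition}

\begin{proof}
By \eqref{pi} and convexity, $e^{\beta\xi}(1-\pi)=1+\pi e^{\beta h}\ge1-\pi+\pi e^{\beta h}\ge e^{\beta\pi h}$. This is \eqref{key}. Its left side is nonpositive, so $\pi h\le\xi$. Now use \eqref{three}.
\end{proof}

\begin{lemma}\label{crit}
If $|\G(h,\beta)|>1$, then $W(S_n)\to\infty$ for every sequence of finite sets $S_n$ which eventually contains each site.
\end{lemma}

\begin{proof}
Suppose that $W(S_n)\le w$ along a subsequence. By \eqref{pi} and Jensen's inequality, $\PP(A\cap S=\emptyset)\ge e^{-\beta\E J(S,A_S)}$. Given $A$, the other spins have law $\mu^0_{\Lambda\setminus A,h}$. By Griffiths' inequalities, the free measures converge along every exhaustion to one Gibbs measure $\mu_h^0$. Letting first $\Lambda$ and then $S_n$ grow, we get $\mu_h^-(f)\ge e^{-\beta w}\mu_h^0(f)$ for all local $f\ge0$. Since $\mu_h^-$ is extremal, $\mu_h^0=\mu_h^-$. Then \eqref{em} gives $\mu_h^+(\sigma_x)\le\mu_h^-(\sigma_x)$ for all $x$, so the Gibbs measure is unique.
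\end{proof}

We return to the chain. The factor $m$ in $h_c$ appears because only large pieces matter.

\begin{lemma}\label{large}
Let $h\ge0$ tend to zero, and let $\eps>0$. There are $n$ and $C$ such that, for every $\Lambda$ and every interval $S\subset\Lambda$, the family $\LL$ of pieces of diameter greater than $2n$ satisfies
\[
\E\sum_{\Gamma\in\LL}\log(1-\pi(\Gamma))\ge\beta\sum_{x\in S}h_x\theta_\Lambda(x)-\beta(m+\eps)\,\E J(S,A_S)-C .
\]
\end{lemma}

\begin{proof}
Choose $n$ with $\mu^+_{[-n,n],0}(\sigma_0)<m+\eps/2$. Suppose that $B=[x-n,x+n]\subset S$. If the piece of $x$ is in $\LL$, then $x$ is joined to $B^c$. Given $A_S$ and the spins $\eta$ outside $B$, the spins in $B$ and the edges meeting $B$ follow the Edwards--Sokal coupling of $\mu^\eta_{B,h}$. Removing the field changes probabilities by a factor of at most $e^{\beta h(B)}$. The edges then have the wired random-cluster law, conditioned on the decreasing event that no open path joins boundary spins of opposite signs. Hence the conditional probability that $x$ is joined to $B^c$ is at most $e^{\beta h(B)}\mu^+_{B,0}(\sigma_x)$, which is below $m+\eps/2$ for large $|x|$. Only a bounded number of sites of $S$ are not covered by this argument, so
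\[
\E\sum_{\Gamma\in\LL}\xi(\Gamma)\le(m+\eps/2)\,\E J(S,A_S)+C .
\]
A piece outside $\LL$ has $\beta h(\Gamma)\le\eps/2$ unless it meets a fixed bounded set. By \eqref{pi}, it follows that $\sum_{\Gamma\notin\LL}\pi(\Gamma)h(\Gamma)\le\frac\eps2J(S,A_S)+C$. To conclude, sum \eqref{key} over $\LL$ and use \eqref{three}.
\end{proof}

\subsection*{Dense clusters in free intervals}
In this subsection there is no field.

\begin{definition}
An interval of length $2K$ is \emph{$\zeta$-good} if the open edges inside it have a cluster, called a \emph{witness}, with at least $\zeta K$ sites in each half. Otherwise it is \emph{bad}. Let $p(K,\zeta)$ be the $\phi_{I,\beta}$-probability that such an interval $I$ is bad.
\end{definition}

For Bernoulli percolation, results like the next one go back to \cite{Ber,Bis}. For $\alpha=0$, a version along selected volumes is obtained in \cite{Bha}. That work also uses a logarithmic bound on a free energy difference to show that there are only finitely many macroscopic interfaces, although its tools are different.

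\begin{proposition}\label{giant}
If $\beta>\beta_c$ and $\zeta<m$, then $p(K,\zeta)\to0$ as $K\to\infty$.
\end{proposition}

\begin{proof}
Fix $\zeta'$ with $\max\{\zeta,m/2\}<\zeta'<m$. By continuity, choose $\beta_c<\beta_0<\beta_1<\beta$ with $m_0:=m(\beta_0)>\zeta'$. Let $|I|=2K$. Cut $I$ into $Q$ \emph{cells} $B_1,\dots,B_Q$ whose lengths differ by at most one, and put $I_j=B_j\cup B_{j+1}$. We let $K\to\infty$ with $Q$ fixed. The constants $c,C$ do not depend on $Q$.

\emph{Step 1: two-point functions.} At inverse temperature $s\in[\beta_0,\beta_1]$ and in the volume $I$, put $\Delta=G^+-G^0\ge0$. Let $F(s)$ be the logarithm of the ratio of the plus and free partition functions. Then
\[
0\le F(s)\le\tfrac s2J(I,I^c),\qquad F'(s)\ge\tfrac12\sum_{\{x,y\}\subset I}J_{xy}\Delta(x,y).
\]
By the mean value theorem there is $s=s_K\in[\beta_0,\beta_1]$ such that
\begin{equation}\label{deficit}
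\sum_{t\ge1}t^{\alpha-2}\Delta_t\le CJ(I,I^c),\qquad\text{where }\ \Delta_t=\sum_{x:\ x,x+t\in I}\Delta(x,x+t).
\end{equation}
We claim that
\begin{equation}\label{avg}
\sum_j|I_j|^{-2}\sum_{x,y\in I_j}\Delta(x,y)\le C\frac{Q^2}{K^2}\sum_{t\le5K/Q}\Delta_t\le CQ^\alpha+o(1).
\end{equation}
The first inequality is clear. For $\alpha>0$ the second is immediate from \eqref{deficit}.

For $\alpha=0$, \eqref{deficit} provides some $r\le K^{1/4}$ with $\Delta_r\le Cr$. It also gives $\Delta_i\le C\sqrt K\log K$ for all $i\le r$. Put $\varrho=G^0/G^+$, so that $\varrho(x,x)=1$ and $\Delta\le1-\varrho$. Since $G^+\ge m(s)^2\geq m_0^2$, inequality \eqref{leb} yields $|\varrho(x,y)-\varrho(x,z)|\le m_0^{-4}\Delta(y,z)$. Write $t=qr+i$ with $0\le i<r$, and go from $x$ to $x+t$ in $q$ steps of length $r$ and one of length $i$. Summing over $x$, we find
\[
\Delta_t\le m_0^{-4}(q\Delta_r+\Delta_i)\le C(t+\sqrt K\log K).
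\]
This proves \eqref{avg}.

\emph{Step 2: there are few breaks.} It suffices to argue along subsequences on which $s_K$ converges, say to $s_*$. Put $m_*=m(s_*)$, and work under $\phi_{I,s_K}$. Apply Lemma \ref{ld} at inverse temperatures slightly above $s_*$, and use monotonicity and the continuity of $m$. For each fixed $q$ we get that, with probability tending to one,
\begin{equation}\label{cap}
\text{any $q$ clusters together have density at most $m_*+o(1)$ in each cell.}
\end{equation}

Let $Y_j$ be the sum of the squared densities of the clusters in $I_j$, and let $Z_j$ be the largest of these densities. Clusters of density below $1/q$ contribute at most $1/q$ to $Y_j$, and there are at most $q$ others. As $q$ is arbitrary, \eqref{cap} gives $\E Y_j\le m_*\E Z_j+o(1)$. On the other hand, $\E Y_j$ is the average of $G^0\ge m(s_K)^2-\Delta$ over $I_j\times I_j$. Since $Z_j\le m_*+o(1)$ in probability, \eqref{avg} implies
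\[
\sum_j\E|m_*-Z_j|\le CQ^\alpha+o(1).
\]

Call $j$ a \emph{break} if no cluster has density at least $\zeta'$ in both $B_j$ and $B_{j+1}$. By \eqref{cap}, a break has $Z_j\le(m_*+\zeta')/2+o(1)$. So the expected number of breaks is at most $CQ^\alpha+o(1)$. The breaks divide the cells into \emph{runs}. Fix $\eps>0$. With probability at least $1-\eps-o(1)$, there are at most $k=\lceil CQ^\alpha/\eps\rceil$ runs and \eqref{cap} holds for $q=2$. Since $2\zeta'>m_*$, each run of two or more cells then has a single cluster with density at least $\zeta'$ in all its cells.

\emph{Step 3: joining the runs.} Split each edge into two parallel edges of strengths $s_KJ_e$ and $(\beta-s_K)J_e$. This shows that $\phi_{I,\beta}$ dominates the union of $\phi_{I,s_K}$ with an independent percolation of parameters $\tanh((\beta-\beta_1)J_e/2)$. That percolation fails to join two disjoint sets $\Gamma,\Gamma'$ with probability at most $e^{-cJ(\Gamma,\Gamma')}$.

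If $\alpha>0$, distinct clusters of runs have $J(\Gamma,\Gamma')\ge cQ^{-2}K^\alpha\to\infty$. So they all merge with probability tending to one. At most $k$ cells are left out, and $k/Q$ is small for large $Q$.

If $\alpha=0$, then $k$ does not depend on $Q$, and we take $Q=N^{k+1}$. For some $t\in\{1,N,\dots,N^k\}$, no run has a number of cells in $[t,Nt)$. Runs with fewer than $t$ cells make up at most a fraction $k/N$ of the cells. Two consecutive longer runs are at most $kt$ cells apart. Their clusters, if distinct, satisfy
\[
J(\Gamma,\Gamma')\ge c\sum_{u,v=1}^{Nt}(u+v+kt)^{-2}\ge c\log(N/k)-C.
\]
For large $N$, all the longer runs therefore merge with probability at least $1-\eps$.

In both cases, with probability at least $1-2\eps-o(1)$, one cluster has density at least $\zeta'$ in all but an arbitrarily small fraction of the cells. Then $I$ is $\zeta$-good.
\end{proof}

Assigning signs to the clusters, we deduce that for $\beta>\beta_c$, $\eps>0$ and all sufficiently long intervals $B$,
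\begin{equation}\label{eighth}
\mu^0_{B,0}\big(M_B\ge(m-\eps)|B|\big)\ge1/8 .
\end{equation}

For $\alpha=0$ we also need a rate. We obtain it by a renormalization in the manner of \cite{NS,DGT}.

\begin{proposition}\label{rate}
Let $\alpha=0$, $\beta>\beta_c$, $m/2<\zeta<m$ and $0<\tau<\beta\zeta^2-1$. There are integers $K_n\uparrow\infty$ with $K_{n+1}=K_n^{1+o(1)}$ and $p(K_n,\zeta)\le CK_n^{-\tau}$.
\end{proposition}

\begin{proof}
Let $\zeta'\in[\zeta,1]$, let $Q\ge w\ge2$ be integers, and write $p=p(K,\zeta')$. We first show that, for large $K$,
\begin{equation}\label{rec}
p(QK,\zeta'-w/Q)\le CQw^{-\beta\zeta^2}p+4Q^2p^2+16Qe^{-cK}.
\end{equation}
Cut an interval of length $2QK$ into cells $B_1,\dots,B_{2Q}$ of length $K$, and call $I_j=B_j\cup B_{j+1}$ a \emph{block}. In each $\zeta'$-good block choose a witness by a fixed rule. The second term of \eqref{rec} bounds the probability that two disjoint blocks are bad. By Lemma \ref{ld} and $2\zeta>m$, the third bounds the probability that two consecutive good blocks have disjoint witnesses. Suppose that neither event occurs.

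If no block is bad, the long interval is good. Otherwise let $I_j$ be the first bad block. The witnesses of the blocks $I_i$ with $i<j$ form a connected set $\Gamma$, and those with $i\ge j+2$ form a connected set $\Gamma'$. If there are fewer than $w$ cells on one side of $B_{j+1}$, the set on the other side makes the long interval $(\zeta'-w/Q)$-good. If not, then
\[
J(\Gamma,\Gamma')\ge\zeta^2\sum_{u,v=1}^w(u+v+1)^{-2}\ge\zeta^2\log w-C,
\]
and one open edge between $\Gamma$ and $\Gamma'$ makes the long interval good. None of these edges lies inside a block. Given all the other edges, they are all closed with probability at most $2e^{-\beta J(\Gamma,\Gamma')}$. The block $I_j$ is bad with probability at most $p$, so summing over $j$ proves \eqref{rec}.

Choose an integer $a>2$ with $a(\beta\zeta^2-1-\tau)>2\beta\zeta^2$, and choose $\zeta_0\in(\zeta,m)$. Put
\[
Q_n=(n+n_0)^a,\quad w_n=(n+n_0)^{a-2},\quad K_{n+1}=Q_nK_n,\quad\zeta_{n+1}=\zeta_n-\frac{w_n}{Q_n},\quad q_{n+1}=Q_n^{-\tau}q_n .
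\]
We fix the initial values in turn, so that the following hold for all $n$. Take $n_0$ so large that $\zeta_n\ge\zeta$ and $3CQ_nw_n^{-\beta\zeta^2}\le Q_n^{-\tau}$. Take $q_0>0$ so small that $12Q_n^{2+\tau}q_n\le1$. Take $K_0$ so large that $48Q_ne^{-cK_n}\le q_{n+1}$ and, by Proposition \ref{giant}, $p(K_0,\zeta_0)\le q_0$. Induction with \eqref{rec} gives $p(K_n,\zeta_n)\le q_n=q_0(K_0/K_n)^\tau$.
\end{proof}

\section{Proof of the main Theorems}\label{proofs}

\subsection{Proof of Theorem \ref{thm1}}
Suppose that the Gibbs measure is not unique. Comparison with zero field gives $\theta\le m$, so $m>0$ by Lemma \ref{crit}.

\smallskip
\textbf{The case $\alpha>0$.} For $0<p<1$ put $\mathcal I(p)=\int_{-1}^1(|t|^{-p}-1)(1-t)^{\alpha-2}\,dt$. This is continuous in $p$, and
\[
\mathcal I(\alpha)=\left[\frac{t|t|^{-\alpha}-1}{(1-\alpha)(1-t)^{1-\alpha}}\right]_{-1}^{1}=c_\alpha .
\]
So we can choose $p\in(\alpha,1)$, $\lambda>m$ and $h',h''$ with
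\[
\lambda\mathcal I(p)<h'<h''<\liminf|x|^{1-\alpha}h_x .
\]

Let $S_r=\{x:|x|\le r\}$. The left side in Lemma \ref{large} is nonpositive, and $W(S_r)\to\infty$ by Lemma \ref{crit}. Hence, for $R$ large, $\sum_{x\in S_r}h_x\theta(x)\le\lambda W(S_r)$ for all real $r\ge R$. Integrate this against $pr^{-p-1}dr$ over $[R,\infty)$. With $\psi(x)=\max\{|x|,1\}^{-p}$, we obtain
\begin{equation}\label{integrated}
\sum_{|y|>R}h_y\psi(y)\theta(y)\le\lambda\sum_{|y|>R}\theta(y)\sum_{|x|<|y|}J_{xy}\big(\psi(x)-\psi(y)\big).
\end{equation}
By comparison with the integral, the inner sum is $(\mathcal I(p)+o(1))|y|^{\alpha-1-p}$. For large $R$ we therefore get $h''U\le h'U$, where $U=\sum_{|y|>R}|y|^{\alpha-1-p}\theta(y)$. Since $p>\alpha$, the sum $U$ is finite, so $U=0$. Then $W(S_r)=0$ for $r\ge R$, a contradiction.

\smallskip
\textbf{The case $\alpha=0$.} We recover the entropy term by counting the places where $A$ can be cut. This idea goes back to Aizenman and Newman \cite{AN}. Choose $\eps,\delta\in(0,1)$ and $h''$ such that
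\[
h':=m+\eps-\frac1{\beta(m+\eps)}<h'',\qquad(1+\delta)h''<\liminf|x|h_x .
\]
Note that $h'>0$. Let $L$ be large, $\R=(L,(1+\delta)L]\cap\Z$, $k=\lceil\log^2L\rceil$ and $\Lambda\supset[-3L,3L]$. Consider the intervals $S=[-a,b]$ with $a,b\in\R$. A bar will denote the average over these intervals.

Let $X^+$ be the minimum of $3L$ and the $k$-th positive element of $A$. Let $b+g_S^+$ be the minimum of $3L$ and the $k$-th positive element of $A_S$. Define $X^-$ and $a+g_S^-$ by reflection. On the event $E_S=\{|A\cap S|<k\}$ we have $1\le X^+-b\le g_S^+$ and $1\le X^--a\le g_S^-$. Thus, in every configuration,
\begin{equation}\label{count}
\sum_S\frac{\mathbf 1_{E_S}}{g_S^+g_S^-}\le(1+\log3L)^2 .
\end{equation}

Take $n$ and $\LL$ from Lemma \ref{large}. Given $\mathcal F_S$, the attached pieces outside $\LL$ contain on average at most $(2n+1)\beta J(S,S^c)=O(\log L)$ sites. By Markov's inequality and independence,
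\[
\PP(E_S\mid\mathcal F_S)\ge\tfrac12\prod_{\Gamma\in\LL}(1-\pi(\Gamma)).
\]
The variables $g_S^\pm$ are $\mathcal F_S$-measurable, and there are about $\delta^2L^2$ intervals $S$. Taking expectations in \eqref{count} and applying Jensen's inequality gives
\begin{equation}\label{entropy}
\overline{\E\sum_{\Gamma\in\LL}\log(1-\pi(\Gamma))}+\overline{\E\log\frac{L^2}{g_S^+g_S^-}}\le C\log\log L .
\end{equation}

Next we bound the second term from below. Outside an event of probability $O(L^2e^{-ck})$, the set $A$ has density at most $m+\eps$ in every interval $B\subset[-3L,3L]$ of length at least $k$. Indeed, it suffices to check this in zero field. There $M_B\le-|A\cap B|$ with conditional probability at least $1/2$, and Lemma \ref{ld} applies.

We have $J(S,b+j)\le j^{-1}+j^{-2}$, and the sites beyond $\pm3L$ contribute $O(1)$ to $J(S,A_S)$. At most $k$ sites $b+j\in A_S$ have $1\le j\le\max\{g_S^+,k\}$, and they contribute $O(\log k)$. By the density bound and summation by parts, the remaining sites to the right of $S$ contribute at most $(m+\eps)\log(2L/g_S^+)+O(1)$. The left side is treated in the same way. On the exceptional event we use $J(S,A_S)=O(\log L)$ and $g_S^\pm\le2L$. Altogether,
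\[
\E J(S,A_S)\le(m+\eps)\,\E\log\frac{L^2}{g_S^+g_S^-}+C\log\log L .
\]
Insert this and Lemma \ref{large} into \eqref{entropy}, and let $\Lambda\uparrow\Z$. The result is
\begin{equation}\label{zero}
\sum_{|x|\le L}h_x\theta(x)\le h'\,\overline{W(S)}+C\log\log L .
\end{equation}

Now take $L=(1+\delta)^j$. Put $t_j=|\R|^{-1}\sum_{|y|\in\R}\theta(y)\in[0,2]$ and $T_j=\sum_{i<j}t_i$, where the sum starts at a fixed large index. The left side of \eqref{zero} is at least $\delta h''T_j-C$. Averaging the bound on $J(S,y)$ over the endpoints, we see that the sites with $|y|\notin\R$ contribute $O(1)$ to $\overline{W(S)}$, and that
\[
\overline{W(S)}\le t_j\log L+C\le\delta jt_j+C .
\]
Therefore $h''T_j\le h'jt_j+C\log j$. By Lemma \ref{crit} we have $jt_j\to\infty$, and hence $T_j/\log j\to\infty$. So there is $\kappa>1$ such that $jt_j\ge\kappa T_j$ for all large $j$, that is, $T_{j+1}\ge(1+\kappa/j)T_j$. This forces $T_j\ge cj^\kappa$, which contradicts $T_j\le2j$. \qed

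\subsection{Proof of Theorem \ref{thm2}}
Changing finitely many values, we may assume that the given field is bounded in absolute value by $h_*(1+|x|)^{\alpha-1}$, where $0<h_*<h_c$. From now on $h_x$ denotes this bound. Put $\Sigma^\pm(r)=\sum_{y=1}^r\sigma_{\pm y}$. It suffices to find $r$ with
\begin{equation}\label{goal}
\mu^+_{-h}(\Sigma^+(r))>0 .
\end{equation}
Indeed, by the FKG inequality and symmetry, $\Sigma^+(r)$ then has positive mean in the plus state of the given field and negative mean in its minus state.

Fix $0<\lambda<\lambda'<m$, with $\lambda c_\alpha>h_*$ if $\alpha>0$. Let $g=-h\mathbf 1_{[-N,N]}$. All estimates below are uniform in $N$. Let $E_L$ be the event that
\begin{itemize}
\item $\Sigma^+(4L)\ge4\lambda'L$ and $\Sigma^-(4L)\ge4\lambda'L$, and
\item $\lambda'r-1\le\Sigma^\pm(r)\le\lambda'r$ for some $r\in[L,2L)$ and one of the two signs.
\end{itemize}

\begin{proposition}\label{scale}
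Fix $D>4$. There is $c>0$ such that the following holds for all large $L$. If $S=[-a,b]$ with $4L\le a,b\le DL$, and if
\begin{equation}\label{bc}
\sum_{y\notin S}J_{xy}\eta_y\ge\lambda J(x,S^c)\qquad\text{for all }x\in S,
\end{equation}
then $\mu^\eta_{S,g}(E_L)\le L^{-c}$.
\end{proposition}

\begin{proof}[Proof for $\alpha>0$]
On $E_L$, some interval $I\subset[-2L,2L]$ with $|I|\ge L$ has $M_I\le\lambda'|I|$. Call this decreasing event $E$. By the FKG inequality it suffices to bound $\nu(E)$, where $\nu$ has field $-h$ and constant boundary condition $\lambda$.

Cut $S$ into $Q$ cells $B_i$ whose lengths differ by at most one. Then $\nu$ is proportional to $e^{\beta\Phi/2}\nu_0$, where $\nu_0=\bigotimes_i\mu^0_{B_i,0}$ and
\[
\Phi(u)=\sum_{i<j}\sum_{x\in B_i,\,y\in B_j}J_{xy}u_xu_y+\sum_{x\in S}\big(\lambda J(x,S^c)-h_x\big)u_x,\qquad u\in[-1,1]^S .
\]

\emph{Smoothing.} Let $d_x$ be one plus the distance from $x$ to the set consisting of $0$ and the endpoints of the cells. Then $|\partial\Phi/\partial u_x|\le Cd_x^{\alpha-1}$. Treating the sites with $d_x\le\eps L$ separately, we get
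\begin{equation}\label{cont}
\sum_x|u_x-u_x'|\le3\eps|S|\quad\Longrightarrow\quad|\Phi(u)-\Phi(u')|\le C_Q\eps^\alpha L^\alpha .
\end{equation}
Cut each cell into subintervals with lengths between $\ell=\lfloor\sqrt L\rfloor$ and $2\ell$. Let $\bar\sigma_x$ be the average of $\sigma$ on the subinterval containing $x$. We have
\begin{equation}\label{smooth}
|\Phi(\sigma)-\Phi(\bar\sigma)|\le C_Q\ell^\alpha=o(L^\alpha).
\end{equation}
To see this, note that replacing $\sigma$ by $\bar\sigma$ amounts to averaging the coefficients of $\Phi$ over subintervals, and that at most $Qr$ pairs at distance $r$ occur in $\Phi$. The terms with $|x-y|\le8\ell$ or $d_x\le8\ell$ have total weight at most $C_Q\ell^\alpha$, both before and after averaging. The other coefficients change by at most $C\ell|x-y|^{\alpha-3}$ or $C\ell d_x^{\alpha-2}$, and these changes also sum to at most $C_Q\ell^\alpha$.

Call $\sigma$ \emph{regular} if $|\bar\sigma_x|\le m+\eps$ for all $x$. By Lemma \ref{ld}, regularity fails with probability at most $|S|e^{-c\ell}$, under both $\nu$ and $\nu_0$.

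\emph{The normalization.} By \eqref{eighth}, with $\nu_0$-probability at least $8^{-Q}/2$ the configuration is regular and has $M_{B_i}\ge(m-\eps)|B_i|$ for all $i$. In that case $\sum_x|\bar\sigma_x-m|\le3\eps|S|$. Writing $\Phi(m)$ for the value at the constant profile, we get
\begin{equation}\label{den}
\nu_0(e^{\beta\Phi/2})\ge\exp\Big\{\tfrac\beta2\big(\Phi(m)-C_Q\eps^\alpha L^\alpha-o(L^\alpha)\big)\Big\}.
\end{equation}

\emph{The energy bound.} Let $\sigma\in E$ be regular, and let $u$ be $\bar\sigma$ truncated to $[-m,m]$. Put $v=m-u\ge0$ on $S$ and $v=0$ elsewhere. Let $T$ be the largest length of a cell. Since $m^2-u_xu_y\ge m|u_x-u_y|$,
\[
\Phi(m)-\Phi(u)\ge\lambda\sum_{\{x,y\}:\,|x-y|>T}J_{xy}|v_x-v_y|-\sum_xh_xv_x .
\]
We now use a discrete form of the sharp fractional Hardy inequality \cite{FrSe}, proved by a calibration as in \cite{Cab}. Bound $|v_x-v_y|$ from below by $(v_x-v_y)\operatorname{sgn}(|y|-|x|)$. In the first sum, the coefficient of $v_x$ becomes
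\[
\sum_{y:\,|x-y|>T}J_{xy}\operatorname{sgn}(|y|-|x|)\ge2\sum_{n>\max\{2|x|,T\}}n^{\alpha-2},
\]
because the two sites at each distance less than $2|x|$ from $x$ cancel. The right side is nonnegative, and it is at least $c_\alpha(1+|x|)^{\alpha-1}$ for $|x|\ge T$. For small $\eps$ and large $L$, the event $E$ gives $\sum_{|x|\le2L}v_x\ge(m-\lambda')L/2$. Hence
\[
\Phi(m)-\Phi(u)\ge(\lambda c_\alpha-h_*)\sum_x(1+|x|)^{\alpha-1}v_x-CT^\alpha\ge(c_0-CQ^{-\alpha})L^\alpha,
\]
where $c_0>0$ and $C$ do not depend on $Q$ or $\eps$.

Choose first $Q$ large and then $\eps$ small. The last bound, together with \eqref{cont}, \eqref{smooth} and \eqref{den}, gives $\nu(E)\le|S|e^{-c\ell}+e^{-cL^\alpha}$.
\end{proof}

\begin{proof}[Proof for $\alpha=0$]
Since $\beta h_*m<\beta m^2-1$, for every small $\eps>0$ there is $\tau$ with
\[
\beta h_*(m+\eps)<\tau<\beta(m-\eps)^2-1 .
\]

We first work without the field $g$. By \eqref{bc} the boundary field is nonnegative. So $\nu=\frac12(\mu^\eta_{S,0}+\mu^{-\eta}_{S,0})$ is the marginal of a zero-field ferromagnet on $S$ and one extra site, and we use the Edwards--Sokal coupling of that ferromagnet. Apply Proposition \ref{rate} with $\zeta=m-\eps$, and let $K=L^{1-o(1)}$ be the largest $K_n\le\eps L$. Tile $[-4L,4L]$ by cells of length $K$, leaving a remainder shorter than $K$. As before, a block is a pair of adjacent cells.

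There are $L^{o(1)}$ cells. Outside an event of probability $L^{-2\tau+o(1)}$, the following hold:
\begin{enumerate}
\item no two disjoint blocks are both bad;
\item every cell $B$ has $|M_B|\le(m+\eps)K$;
\item every $\zeta$-good block $I$ has $|M_I|\ge(m-3\eps)|I|$.
\end{enumerate}
Property (1) follows from Proposition \ref{rate} and domination, and (2) follows from Lemma \ref{ld}. If (3) fails for $I$, flipping the cluster which contains its witness produces $|M_I|>(m+\eps)|I|$. This flip preserves the measure, so Lemma \ref{ld} gives (3) as well.

By (2) and (3), the spin averages in the two cells of a good block are within $7\eps$ of the same value, $m$ or $-m$. By (1), the sums $\Sigma^\pm(r)$, $r\le4L$, are then within $C\eps L$ of those of a profile with values $\pm m$ and at most one change of sign.

For small $\eps$ this is incompatible with $E_L$. Suppose, by symmetry, that $|\Sigma^+(r)-\lambda'r|\le1$ with $r\in[L,2L)$. Since $0<\lambda'<m$, the change of sign lies in $(0,r)$. The bound on $\Sigma^-(4L)$ forces the profile to be positive to the left of the change. But then $\Sigma^+(4L)\le C\eps L$, contrary to $E_L$. Thus $\mu^\eta_{S,0}(E_L)\le2\nu(E_L)\le L^{-2\tau+o(1)}$.

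Restoring the field tilts the measure by $e^{\beta X/2}$, where $X=\sum_{x\in S}g_x\sigma_x=O(\log L)$. By Lemma \ref{ld}, outside an event whose probability decays faster than any power of $L$, we have $|\Sigma^\pm(r)|\le(m+\eps)r$ for all $r\ge\log^2L$ with $\pm r\in S$. Since $|g_x|$ is nonincreasing in $|x|$, summation by parts then gives $|X|\le(2h_*(m+\eps)+o(1))\log L$. Using this in the numerator and in the normalization, we obtain
\[
\mu^\eta_{S,g}(E_L)\le L^{2\beta h_*(m+\eps)-2\tau+o(1)}\le L^{-c}.\qedhere
\]
\end{proof}

We can now prove \eqref{goal}. Let
\[
\rho=\sup\big\{r\ge0:\ \min\{\Sigma^+(r),\Sigma^-(r)\}\le\lambda'r\big\}.
\]
The measure $\mu_g^+$ is absolutely continuous with respect to the ergodic measure $\mu_0^+$, so $\rho<\infty$ almost surely. Moreover $\{L\le\rho<2L\}\subset E_L$.

Call $b$ a \emph{right anchor} if $\Sigma^+(b+r)-\Sigma^+(b)\ge\lambda r$ for all $r\ge1$, and define left anchors using $\Sigma^-$. The event that $a$ is a left anchor and $b$ is a right anchor depends only on the spins outside $[-a,b]$. Since the couplings decrease with distance, summation by parts shows that on this event those spins satisfy \eqref{bc}.

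Fix an integer $D\ge5/(\lambda'-\lambda)$, and suppose that $\rho<2L$. The nondecreasing function $f(r)=\min_{r'\ge r}(\Sigma^+(r')-\lambda r')$ satisfies $f(4L)\le4L$ and $f(DL)\ge5L$. Its increments are at most one, and $f(r+1)>f(r)$ only if $r$ is a right anchor. So $[4L,DL)$ contains at least $L$ right anchors, and likewise at least $L$ left anchors. By the DLR equations and Proposition \ref{scale},
\[
L^2\mu_g^+(L\le\rho<2L)\le\sum_{4L\le a,b<DL}\mu_g^+(E_L,\ a\text{ and }b\text{ are anchors})\le D^2L^{2-c}.
\]
Summing over dyadic scales gives $\mu_g^+(\rho\ge r)\le Cr^{-c}$. Hence there is $r$, independent of $N$, with $\mu_g^+(\Sigma^+(r))\ge\lambda'r/2$. Any limit point of $\mu_g^+$ as $N\to\infty$ belongs to $\G(-h,\beta)$, and so it is dominated by $\mu^+_{-h}$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm3}}
Take $p=d-\bar s/2$. By Proposition \ref{basic}, inequality \eqref{integrated} holds on $\Z^d$ with $\lambda=1$, for every $R\geq1$. We estimate its inner sum. For $|x-y|\le|y|/2$ we use $|\psi(x)-\psi(y)|\le C|x-y|\,|y|^{-p-1}$. For the other $x$ we use $J_{xy}\le C|y|^{-d-s}$ and $\sum_{|x|<|y|}\psi(x)\le C|y|^{d-p}$. The inner sum is therefore at most
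\[
C|y|^{-p-1}\sum_{1\le r\le|y|}r^{-s}+C|y|^{-p-s}\le h_0|y|^{-p-\bar s},
\]
where $h_0$ depends only on $d$ and $s$.

By assumption, there are $R$ and $h'>h_0$ such that $h_y\ge h'|y|^{-\bar s}$ for $|y|>R$. The sum $U=\sum_{|y|>R}|y|^{-p-\bar s}\theta(y)$ is finite, and \eqref{integrated} gives $h'U\le h_0U$. So $\theta$ vanishes outside a ball, and Lemma \ref{crit} gives uniqueness. \qed

\section{Concluding remarks}\label{conc}

For $\beta\ne\beta_c$, Corollary \ref{cor} decides whether the Gibbs measure is unique for every field \eqref{field}, except when $\gamma=1-\alpha$ and $|h_*|=h_c$. We have not settled that case. There the leading terms in the free energy of a droplet cancel, and our estimates do not reach the next order. A formal second-order computation suggests that the droplet is still favored, so we expect uniqueness.

In dimension $d\ge2$, Theorem \ref{thm3} and \cite{ABEH} together identify the critical exponent of the field at low temperature, and show that both behaviors occur at that exponent. They do not give the critical strength. For $s<1$ we expect it to be $m$ times the sharp constant in the corresponding fractional Hardy inequality. A proof would need a substitute for the anchors, which are specific to one dimension.

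\end{document}
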